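\documentclass[preprint,aps,pra]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\bx}{{\bf x}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bk}{{\bf k}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bmm}{{\bf m}}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cP}{{\cal P}}

\begin{document}

\title{Quantum-Classical Correspondence via Liouville Dynamics:\\
The Break Time of Integrable and Chaotic Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time for which a smooth phase space density, evolving quantum
mechanically, follows the classical Liouville equation is studied for isolated
bound systems of $s$ degrees of freedom. The Hamiltonian is $f(H)$, where $H$
is integrable or ergodic and $f$ is a generic smooth function, independent of
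Planck's constant and as near to the identity as desired. Expectation values
are proven to stay within $\epsilon$ of their classical values at every time
up to $\exp(c\epsilon^2/\hbar)$, outside a thin set of values of $\hbar$.
Under a weak condition on level spacings the first failure is shown to occur
at the time $\exp[(R+o(1))/h^s]$. The exponent $R$ is computed from classical
data, for all observables of integrable systems and for the survival
probability of chaotic systems. Other chaotic observables are bounded from
both sides. For small $\epsilon$ the exponent is quadratic in $\epsilon$ for
integrable systems and linear for chaotic ones, so that chaos prolongs
correspondence.
\end{abstract}

\maketitle

\section{Introduction}

A theory of quantum-classical correspondence must say whether quantum dynamics
tends to classical dynamics as $h\rightarrow0$, and also for how long the two
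agree when $h$ is small but finite. The second question lies behind the claim
that chaos and correspondence are incompatible \cite{ford}, because a wave
packet in a chaotic system parts from its trajectory at the Ehrenfest time,
which is only of order $\ln(1/h)$. Wilkie and Brumer \cite{wb1,wb2} took up
the first question in the Liouville picture, where the objects compared are
phase space densities. They found that in an integrable system each quantum
Liouville eigenfunction has a classical limit, whereas in a chaotic system one
must pass to spectral projectors. These limits control the dynamics at fixed
time. Our aim is to extend their correspondence, for both kinds of system, up
to the time at which it actually fails.

Fix a smooth density and a smooth observable, and let the break time
$T_\epsilon$ be the first time at which the quantum and classical expectation
values differ by more than $\epsilon$. Special spectra produce early revivals,
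so a general law for $T_\epsilon$ can only be a generic one. We therefore
replace $H$ by $f(H)$ with $f$ a generic smooth function. This alters neither
the orbits nor the eigenstates, but only the speed of the motion on each
energy shell. We then compute the limit of $h^s\ln T_\epsilon$. For small
$\epsilon$ it takes the form
\begin{equation}
\lim_{h\rightarrow0}h^s\ln T_\epsilon\simeq
\begin{cases}
\epsilon^2/2\Sigma^2 & \text{(integrable)},\\
\epsilon/v_{\max} & \text{(chaotic)},
\end{cases}
\label{head}
\end{equation}
with classical constants $\Sigma$ and $v_{\max}$. The second line is exact for
the survival probability and is a lower bound for other observables. The two
laws differ for the reason stressed in Ref.~\cite{wb1}: individual
nonstationary Liouville eigenfunctions survive the classical limit only in the
integrable case.

Section \ref{picture} defines the problem and reviews what is known. The
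properties of the Liouville eigenfunctions and eigenvalues which we need are
collected in Section \ref{eigen}. Section \ref{long} proves correspondence on
exponentially long intervals and reduces the break time to a problem about
independent phases. That problem is treated in Section \ref{exponent}, first
for integrable and then for chaotic systems. Section \ref{fixed} shows how far
one can go without changing the classical Hamiltonian at all.

\section{Liouville Picture: The Break Time}
\label{picture}

Let $\hat H$ be a semiclassical quantization of a smooth Hamiltonian $H(\bx)$,
$\bx=({\bf p},{\bf q})$, for example $-\hbar^2\Delta/2+V$ on a compact
manifold, or on ${\bf R}^s$ with a confining potential in the usual symbol
classes. We work in a compact energy interval $\cE$, and assume that the
shells with energies in and near $\cE$ fill a compact set on which
$dH\neq0$. Write $\Omega(E)=\int d\bx\,\delta(E-H(\bx))$, and let
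$\langle a\rangle_E$ be the microcanonical average. A test function is a real
smooth function $a(\bx)$ with compact support in the interior of
$H^{-1}(\cE)$, and $\hat a$ is its Weyl quantization. Besides the operator
norm we use
\begin{equation}
\|\hat B\|_2^2=h^s\Tr\hat B^\dagger\hat B,\qquad h=2\pi\hbar .
\end{equation}

The initial density $\rho$ and the observable $A$ are fixed test functions.
Let $\Phi_t$ be the flow of $H$ and $\Phi^f_t$ that of $f(H)$. The classical
and quantum expectation values are
\begin{equation}
C_c(t)=\int d\bx\,A(\bx)\rho(\Phi^f_{-t}\bx),\qquad
C_q(t)=h^s\Tr\big[\hat A\,e^{-itf(\hat H)/\hbar}\hat\rho\,
e^{itf(\hat H)/\hbar}\big],
\end{equation}
and the break time is
\begin{equation}
T_\epsilon=\inf\{t\geq0:\ |C_q(t)-C_c(t)|>\epsilon\}.
\end{equation}
The density matrix is $h^s\hat\rho$. A positive (anti-Wick) quantization of
$\rho$ would serve equally well, since a change of $\hat\rho$ which is $o(1)$
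in $\|\cdot\|_2$ changes $C_q(t)$ by $o(1)$ uniformly in $t$.

We take three standard results from semiclassical analysis \cite{books,br}. In
them $a$ and $a'$ are test functions, and $u$ is smooth with support in the
interior of $\cE$.
\begin{itemize}
\item[(Q1)] Symbol calculus. One has $\|\hat a\|=O(1)$ and
$h^s\Tr\hat a\hat a'=\int d\bx\,aa'+O(\hbar)$. The operators
$[\hat H,\hat a]$, $\hat a\hat a'-\widehat{aa'}$ and
$u(\hat H)-\widehat{u(H)}$ are $O(\hbar)$ in $\|\cdot\|_2$.
\item[(Q2)] Weyl law. On $\cE$ the measure $h^s\sum_j\delta(E-E_j)$ tends
weakly to $\Omega(E)dE$. A subinterval of length $\ell\geq\hbar$ contains at
most $C\ell h^{-s}$ levels $E_j$.
\item[(Q3)] Egorov's theorem. Both $|C_q(t)-C_c(t)|$ and
$\|e^{-itf(\hat H)/\hbar}\hat a\,e^{itf(\hat H)/\hbar}
-\widehat{a\circ\Phi^f_{-t}}\|_2$ are at most $C\hbar e^{C|t|}$, with $C$
uniform for $f$ in bounded subsets of $C^\infty$.
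\end{itemize}
In particular $C_q-C_c\rightarrow0$ uniformly up to the time
\begin{equation}
t_0=[\ln(1/\hbar)]^{1/2}.
\end{equation}

What is known beyond this may be summarized briefly. For isolated systems
Egorov's theorem has been proven up to a multiple of $\ln(1/\hbar)$ in general
\cite{bgp,br}, and up to a fractional power of $1/\hbar$ for integrable
systems \cite{br,schubert}. A version for eigenfunctions on hyperbolic
surfaces holds for all logarithmic times \cite{han}. Arbitrarily long times
have been treated for integrable systems after averaging over time
\cite{afm}, and polynomial times have been reached in general systems by
coupling them to an environment \cite{hrr}.

At the opposite extreme lies the theory of quantum recurrences \cite{peres}.
Mean recurrence times for generic spectra are estimated in
Refs.~\cite{venuti,riddell}, but an average over infinite time does not locate
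the first event. Kotowski and Oszmaniec \cite{ko} bound the first recurrence
time of a pure state by an exponential of the dimension, and prove a matching
lower bound when the levels are independent random variables. Cao and Kurchan
\cite{ck} describe rare temporal fluctuations of expectation values by
treating the phases of the eigenstates as classical planar (XY) spins. We use
that picture below. Our task is to prove that it gives the first failure of
correspondence for the quantization of a fixed classical system, and to
evaluate it in classical terms. To our knowledge no earlier work determines
$T_\epsilon$ in this setting, or shows that it exceeds every power of
$1/\hbar$.

\section{Liouville Eigenfunctions and Eigenspectrum}
\label{eigen}

The quantum Liouville eigenfunctions are $|j\rangle\langle k|$, where
$\hat H|j\rangle=E_j|j\rangle$. Put $\lambda_{jk}=(E_j-E_k)/\hbar$ and
$a_{jk}=\langle j|\hat a|k\rangle$. The weight of $|j\rangle\langle k|$ in
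$C_q$ is the Hermitian matrix
\begin{equation}
M_{jk}=\rho_{jk}A_{kj},\qquad
\sum_k|M_{jk}|\leq\|\hat\rho\|\,\|\hat A\|\leq b,
\label{row}
\end{equation}
with $b$ independent of $\hbar$. For each class of systems we now select a set
$\cS$ of $N=O(h^{-s})$ states, to which sums are henceforth restricted, and
verify two properties. The first is that
\begin{equation}
C_q(t)=C_\infty+X(z(t))+o(1),\qquad
X(z)=h^s\sum_{j\neq k}M_{jk}z_jz_k^*,\qquad
z_j(t)=e^{-itf(E_j)/\hbar},
\label{X}
\end{equation}
uniformly in $t$ and $f$, where $C_\infty$ is a constant. The second is that
slow nonstationary eigenfunctions carry little weight:
\begin{equation}
\lim_{\delta\rightarrow0}\limsup_{\hbar\rightarrow0}\
h^s\!\!\sum_{j\neq k,\ |\lambda_{jk}|\leq\delta}\!\!|M_{jk}|=0 .
\label{slow}
\end{equation}

\subsection{Integrable Systems}
\label{int1}

We call the system integrable when the following conditions hold. The operator
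$\hat H$ belongs to a commuting set $\hat H,\hat K_1,\dots,\hat K_{s-1}$ of
semiclassical operators. The supports of $A$ and $\rho$ lie in an action-angle
region $\bI\in U$ inside $H^{-1}(\cE)$. On and near the closure of this region
the classical integrals are independent, and each torus is a complete level
set of them. Finally, for each integer vector $\bk\neq0$ the frequency
$\bk\cdot\bom(\bI)$ is nonzero almost everywhere.

The joint eigenstates belonging to $U$ form the set $\cS$. They are labeled by
the actions $\bI_\bn=\hbar(\bn+\boldsymbol\nu)$, with $\boldsymbol\nu$ a fixed
shift. With a suitable choice of their phases,
\begin{equation}
E_\bn={\cal H}(\bI_\bn;\hbar)+O(\hbar^\infty),\qquad
\langle\bn+\bk|\hat a|\bn\rangle=a_\bk(\bI_\bn)+O(\hbar)
\label{bs}
\end{equation}
uniformly in $\bn$ for each $\bk$. Here ${\cal H}=H+O(\hbar)$ in $C^\infty$,
and $a_\bk$ is the Fourier coefficient of $a$ in the angles. Equation
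(\ref{bs}) is the correspondence of Liouville eigenvalues and eigenfunctions
of Refs.~\cite{wb1,jb}. Its rigorous form follows from the semiclassical
action-angle theorem \cite{normal,z90}.

Define
\begin{equation}
J_\bk(\bI)=\rho_\bk(\bI)A_\bk(\bI)^* .
\end{equation}
Up to a factor $(2\pi)^s$ this is the matrix element between $A$ and $\rho$ of
the classical projector ${\cal Y}_{\bI,\bk}$ of Ref.~\cite{wb1}. By
Eq.~(\ref{bs}), the matrix elements with $|\bk|\leq K$ contribute
$(2\pi)^s\int d\bI\sum_{|\bk|\leq K}|a_\bk|^2$ to the limit of
$\|\hat a\|_2^2$. By (Q1) and Parseval's identity they exhaust that limit as
$K\rightarrow\infty$. The Cauchy-Schwarz inequality then shows that states
outside $\cS$ are negligible and that
\begin{equation}
h^s\sum_{\bn,\bmm}\big|M_{\bn\bmm}-J_{\bn-\bmm}(\bI_\bmm)\big|\rightarrow0 .
\label{MJ}
\end{equation}
This gives Eq.~(\ref{X}) with $C_\infty=(2\pi)^s\int d\bI\,J_0$. It also gives
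Eq.~(\ref{slow}), because
$\lambda_{\bn+\bk,\bn}=\bk\cdot\bom(\bI_\bn)+O(\hbar)$ and the volume of the
set $|\bk\cdot\bom|\leq2\delta$ vanishes with $\delta$. Note also that
\begin{equation}
h^s\sum_{j\neq k}|M_{jk}|^2\rightarrow
\Sigma^2\equiv(2\pi)^s\int d\bI\sum_{\bk\neq0}|J_\bk(\bI)|^2 .
\label{Sigma}
\end{equation}

\subsection{Chaotic Systems}
\label{cha1}

Suppose now that $\Phi_t$ is ergodic on almost every shell in $\cE$, and let
$\cS$ consist of all states with $E_j\in\cE$. By (Q1), compressing $\hat a$ to
these states changes it by $O(\hbar)$ in $\|\cdot\|_2$. The two facts that we
need are versions of quantum ergodicity and quantum weak mixing
\cite{z90,qe}. We include their short proofs.

For a test function $a$ put $r=a-\langle a\rangle_{H}$. By (Q1) the matrix
$\tilde r_{jk}=a_{jk}-\langle a\rangle_{E_j}\delta_{jk}$ differs from $\hat r$
by $O(\hbar)$ in $\|\cdot\|_2$. By (Q3) the Fourier transform of the measure
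$h^s\sum|\tilde r_{jk}|^2\delta(\lambda-\lambda_{jk})$ tends pointwise to
$\int d\bx\,r\,(r\circ\Phi_{-t})$. The measure therefore tends weakly to the
classical spectral measure of $r$, which by ergodicity has no atom at
$\lambda=0$. Hence
\begin{equation}
\lim_{\delta\rightarrow0}\limsup_{\hbar\rightarrow0}\
h^s\!\sum_{|\lambda_{jk}|\leq\delta}
\big|a_{jk}-\langle a\rangle_{E_j}\delta_{jk}\big|^2=0 .
\label{QE}
\end{equation}
The terms $j=k$ give Eq.~(\ref{X}) with
$C_\infty=\int dE\,\Omega\langle A\rangle_E\langle\rho\rangle_E$, and the
others give Eq.~(\ref{slow}).

We call the system chaotic if, in addition, the flow is weak mixing on almost
every shell. Geodesic flows on compact manifolds of negative curvature are
examples. Let $B_j(t)=\sum_k|\tilde r_{jk}|^2e^{-it\lambda_{jk}}$. The average
of $|B_j(t)|^2$ against a centered Gaussian in $t$ is at least
$\sum_k|\tilde r_{jk}|^4$, since a Gaussian has a positive Fourier transform.
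On the other hand (Q1), (Q3) and Eq.~(\ref{QE}) give, at fixed $t$,
\begin{equation}
h^s\sum_j|B_j(t)|^2\rightarrow
\int dE\,\Omega(E)\,\big|\langle r\,(r\circ\Phi_{-t})\rangle_E\big|^2 ,
\end{equation}
and the left side is uniformly bounded. By weak mixing the Gaussian average of
the right side vanishes as the width of the Gaussian grows. Thus
$h^s\sum_{j\neq k}|a_{jk}|^4\rightarrow0$, and so
\begin{equation}
h^s\sum_{j\neq k}|M_{jk}|^2\rightarrow0 .
\label{WM}
\end{equation}
The contrast between Eqs.~(\ref{Sigma}) and (\ref{WM}) will produce the two
lines of Eq.~(\ref{head}).

\subsection{Generic Frequencies}
\label{generic}

Choose a smooth function $\psi$, supported in $[-3,3]$, with $\psi(y)=y$ for
$|y|\leq2$ and $y\psi(y)\geq0$ everywhere. Its integer translates separate
points:
\begin{equation}
\max_{i\in{\bf Z}}|\psi(y-i)-\psi(y'-i)|\geq\min(1,|y-y'|).
\label{sep}
\end{equation}
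To see this for $y<y'$, take $y-i\in[-2,-1)$. Then either $y'-i\leq2$ and the
difference is $y'-y$, or $\psi(y'-i)\geq0$ and it exceeds 1.

Fix any smooth $f_0$, such as $f_0(E)=E$, and any $0<\gamma\leq1$. We take
\begin{equation}
f=f_0+\gamma g,\qquad
g(E)=\sum_{l=0}^\infty\frac1{l!}\sum_i\xi_{l,i}\,\psi(2^lE-i).
\label{g}
\end{equation}
The $\xi_{l,i}$ are independent standard Gaussians, and $i$ runs over the
$O(2^l)$ integers for which the support of the term meets $\cE$. Almost surely
$\max_i|\xi_{l,i}|\leq l$ for large $l$, so $g$ is infinitely differentiable.
It is drawn once and does not depend on $\hbar$.

We say that a limit holds \emph{generically} if, for almost every $g$, it holds
as $\hbar\rightarrow0$ outside a set ${\cal B}$ with
$\int_{\cal B}d\hbar/\hbar<\infty$. Since $f_0$ is arbitrary, the admissible
$f$ form a prevalent set \cite{hsy}. By Fubini's theorem an $\hbar$-dependent
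event of probability $O(\ln^{-2}\hbar)$ generically does not occur. (All
choices of states are made measurably in $\hbar$.) Countably many sets
${\cal B}$ can be merged, by keeping from the $n$th only a part near $\hbar=0$
of logarithmic measure below $2^{-n}$. As $T_\epsilon$ is monotone in
$\epsilon$, one set ${\cal B}$ then serves for all $\epsilon$.

No function $f$ can split a degenerate level. The exact exponents therefore
require a spacing condition.
\begin{itemize}
\item[(S)] For some $0<\kappa<1$, and all small $\hbar$ outside a set of
finite logarithmic measure, one can delete $o(h^{-s})$ states from $\cS$ so
that the remaining levels are at least $\exp(-\hbar^{-\kappa})$ apart.
\end{itemize}
This is a weak demand, the mean spacing being of order $h^s$. For an
integrable system it is automatic when $s=1$. For $s>1$ it holds for
$\hat H+\hbar^2\sum_i\alpha_i\hat K_i$ with almost every
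$\alpha\in[0,1]^{s-1}$. Indeed, distinct joint eigenvalues are at least
$c\hbar$ apart, so the $\alpha$ which produce some gap below
$\delta=\exp(-\hbar^{-1/2})$ have measure $O(\hbar^{-2s-3}\delta)$, and
Fubini's theorem applies. In any system (S) can be enforced by adding
$j\delta$ to the $j$th level of $\cS$, counted upward. This changes $\hat H$
by less than any power of $\hbar$ and preserves all the statements above.

\section{Correspondence at Long Times}
\label{long}

\subsection{Dephasing}
\label{dephase}

Our first result does not use (S). \emph{For an integrable or ergodic system
there is a $c_0>0$, depending only on $H$, $A$ and $\rho$, such that
generically}
\begin{equation}
\liminf_{\hbar\rightarrow0}\ \hbar\ln T_\epsilon\geq c_0\epsilon^2
\qquad\text{for every }\epsilon>0 .
\label{R1}
\end{equation}
Thus $C_q-C_c\rightarrow0$ uniformly on any interval
$0\leq t\leq\exp[o(1/\hbar)]$.

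The proof rests on the fact that later times resolve finer terms of the series
(\ref{g}), so that more independent variables act on $X$. Let $m(t)$ be the
largest power $2^l$ with $l!\leq\sqrt t$. Clearly
$m(t)/\ln t\rightarrow\infty$. We claim that
\begin{equation}
\Prob\big(|X(z(t))|>\epsilon\big)\leq
2\exp\big[-c\,\epsilon^2\min\{m(t),1/\hbar\}\big]
\label{conc}
\end{equation}
once $\hbar$ is small and $\gamma^2t$ is large. These two thresholds depend on
$\epsilon$, but not on each other, and $c$ is independent of $\epsilon$.

Take the largest $l$ with $2^l\leq\min\{m(t),1/\hbar\}$ and condition on all
$\xi_{l',i}$ with $l'\neq l$. By Eq.~(\ref{slow}) choose $\delta\leq1$ so that
the terms with $|\lambda_{jk}|\leq\delta$ contribute at most $\epsilon/4$ to
$X$. For any other term the phase of $z_jz_k^*$ is Gaussian, and by
Eq.~(\ref{sep}) its variance is at least
\begin{equation}
\Big(\frac{\gamma t}{\hbar\,l!}\Big)^2\min(1,2^l\hbar\delta)^2
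\geq\gamma^2\delta^2t .
\end{equation}
The conditional mean of $X$ is therefore at most
$\epsilon/4+bh^sNe^{-\gamma^2\delta^2t/2}\leq\epsilon/2$ in modulus.

Now recall McDiarmid's inequality \cite{mcd}. If a function of independent
variables changes by at most $c_i$ when the $i$th variable is changed, it
deviates from its mean by more than $y$ with probability at most
$2\exp(-2y^2/\sum c_i^2)$. One variable $\xi_{l,i}$ affects only the levels in
an interval of length $6\cdot2^{-l}\geq\hbar$, of which there are
$O(2^{-l}h^{-s})$ by (Q2). Each level changes $X$ by at most $4bh^s$, by
Eq.~(\ref{row}). Hence $c_i=O(2^{-l})$ and $\sum c_i^2=O(2^{-l})$, which proves
Eq.~(\ref{conc}).

To pass from single times to intervals, note that by (Q1)
\begin{equation}
\Big|\frac{d}{dt}X(z(t))\Big|\leq\max_{\cE}|f'|\;
\big\|\hbar^{-1}[\hat H,\hat\rho]\big\|_2\,\|\hat A\|_2=O(1)
\label{lip}
\end{equation}
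for fixed $f$. It thus suffices to examine the times $t=\sqrt n$, whose
spacing tends to zero.

At fixed $t$ we have $X(z(t))\rightarrow C_c(t)-C_\infty$. By Fatou's lemma
$C_c(t)-C_\infty$ obeys the bound (\ref{conc}) with $m(t)$ in place of the
minimum. This is summable over $t=\sqrt n$, so the Borel-Cantelli lemma and
Eq.~(\ref{lip}) show that $C_c(t)\rightarrow C_\infty$ almost surely as
$t\rightarrow\infty$. Together with (Q3) and Eq.~(\ref{X}) this gives
\begin{equation}
\sup_{0\leq t\leq t_0}|C_q(t)-C_c(t)|\rightarrow0,\qquad
\sup_{t\geq t_0}|C_q(t)-C_c(t)-X(z(t))|\rightarrow0 .
\label{match}
\end{equation}
Finally apply Eq.~(\ref{conc}), with $\epsilon/2$ for $\epsilon$, at all
$t=\sqrt n$ with $t_0^2\leq n\leq\exp(c\epsilon^2/8\hbar)$. For small $\hbar$
the probabilities sum to at most
\begin{equation}
\sum_{n\geq t_0^2}2n^{-3}+2\exp(-c\epsilon^2/8\hbar)=O(\ln^{-2}\hbar).
\end{equation}
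Generically, then, $|X|\leq\epsilon/2$ at all these times. Equations
(\ref{lip}) and (\ref{match}) now yield Eq.~(\ref{R1}) with $c_0=c/16$.

\subsection{Independent Phases}
\label{indep}

Let $\Prob_0$ and $\Ex_0$ refer to independent phases $z_j$, each uniform on
the unit circle. Denote by $R_-(\epsilon)$ and $R_+(\epsilon)$ the lower and
upper limits of $-h^s\ln\Prob_0(|X|>\epsilon)$ as $\hbar\rightarrow0$.
\emph{For an integrable or ergodic system which satisfies (S), and for
$0<\epsilon'<\epsilon<\epsilon''$, one has generically}
\begin{equation}
R_-(\epsilon')\leq\liminf_{\hbar\rightarrow0}h^s\ln T_\epsilon
\leq\limsup_{\hbar\rightarrow0}h^s\ln T_\epsilon\leq R_+(\epsilon'').
\label{passage}
\end{equation}
The proof is given in Appendix A. Under (S) the phases become independent at a
time $t_1$ which is shorter than $\exp(c_0\epsilon^2/\hbar)$, so that
Eq.~(\ref{R1}) covers all earlier times. The lower bound is then a sum of
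probabilities over later times. The upper bound comes from sampling the motion
at prime multiples of $t_1$, where the phase configurations are almost
pairwise independent.

\section{The Break Time Exponent}
\label{exponent}

The quantity $X/h^s$ is the energy of $N$ planar spins with couplings
$M_{jk}$. It remains to compute its large deviations under $\Prob_0$.

\subsection{Integrable Systems}
\label{int2}

By Eq.~(\ref{MJ}) the spins sit on a lattice and the couplings have short
range. For rapidly decaying couplings with $J_{-\bk}=J_\bk^*$ define the
pressure of the lattice XY model,
\begin{equation}
\cP(J)=\lim_{L\rightarrow\infty}\cP_L(J),\qquad
\cP_L(J)=L^{-s}\ln\Ex_0\exp\!\!\sum_{\bn\neq\bmm\in\{1,\dots,L\}^s}\!\!
J_{\bn-\bmm}z_\bn z_\bmm^* .
\end{equation}
Set
\begin{equation}
\Lambda(\beta)=(2\pi)^s\int d\bI\;\cP(\beta J(\bI)),\qquad
R(\epsilon)=\min_{\pm}\ \sup_{\beta\geq0}\,
[\beta\epsilon-\Lambda(\pm\beta)].
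\label{Rint}
\end{equation}
\emph{For an integrable system which satisfies (S), one has generically}
\begin{equation}
\lim_{\hbar\rightarrow0}h^s\ln T_\epsilon=R(\epsilon)
\label{R2}
\end{equation}
\emph{at every $\epsilon>0$ where $R$ is continuous. If $\Sigma>0$ then
$R(\epsilon)=\epsilon^2/2\Sigma^2+O(\epsilon^3)$.} Each supremum in
Eq.~(\ref{Rint}) is convex in $\epsilon$ and can be discontinuous only where
it becomes infinite, so at most two values of $\epsilon$ are excluded.

To prove Eq.~(\ref{R2}), cut the lattice into cubes of side $L$. This severs a
fraction $O(|\bk|/L)$ of the bonds with $\bn-\bmm=\bk$. Comparing both $\cP_L$
and $\cP_{L'}$ with $\cP_{LL'}$ in this way shows that $\cP$ exists and that
\begin{equation}
|\cP_L(J)-\cP(J)|\leq\frac CL\sum_\bk|\bk||J_\bk| .
\label{PL}
\end{equation}
Form $X_L$ from $X$ by dropping the severed bonds and replacing each remaining
$M_{\bn\bmm}$ by $J_{\bn-\bmm}$, evaluated at one corner of its cube. By
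Eq.~(\ref{MJ}),
\begin{equation}
\limsup_{\hbar\rightarrow0}\ \sup_z|X-X_L|\leq C/L .
\label{XL}
\end{equation}
Different cubes are independent under $\Prob_0$. Hence
\begin{equation}
h^s\ln\Ex_0e^{\beta X_L/h^s}
=(hL)^s\sum_{\rm cubes}\cP_L(\beta J)\rightarrow
\Lambda_L(\beta)\equiv(2\pi)^s\int d\bI\;\cP_L(\beta J(\bI)),
\end{equation}
the sum being a Riemann sum.

The function $\Lambda_L$ is nonnegative, finite and differentiable on the
whole real line. By the G\"artner-Ellis theorem \cite{dz}, $X_L$ therefore
obeys a large deviation principle at speed $h^{-s}$ whose rate is the Legendre
transform of $\Lambda_L$. By Eq.~(\ref{PL}),
$|\Lambda_L(\beta)-\Lambda(\beta)|\leq C|\beta|/L$, and this amounts to a shift
of at most $C/L$ in the argument of the transform. With Eq.~(\ref{XL}) we find
\begin{equation}
R(\epsilon-C'/L)\leq R_-(\epsilon)\leq R_+(\epsilon)\leq R(\epsilon+C'/L).
\end{equation}
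Letting $L\rightarrow\infty$ and using Eq.~(\ref{passage}) proves
Eq.~(\ref{R2}). In Appendix B we show that
$\Lambda(\beta)=\Sigma^2\beta^2/2+O(|\beta|^3)$. Since $\Lambda$ is convex,
the stated expansion of $R$ follows.

For example, if $s=1$ and $A$ contains only the first harmonic of the angle,
the spins form a nearest neighbor chain. Then
$\Lambda(\beta)=2\pi\int dI\,\ln I_0(2\beta|J_1(I)|)$, where $I_0$ is the
modified Bessel function.

\subsection{Chaotic Systems}
\label{cha2}

Here Eq.~(\ref{WM}) says that each spin is coupled weakly to many others. This
is the condition under which mean field theory is known to give the free
energy of a spin system \cite{bm}. We give a direct argument suited to our
couplings. Define
\begin{equation}
F(y)=\max_{r\geq0}\big[\ln I_0(2r\sqrt y)-r^2\big]\quad(y\geq0),
\qquad F(y)=0\quad(y<0).
\label{F}
\end{equation}
This function vanishes for $y\leq1$ and is positive for $y>1$. For a
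continuous function $w(E)$ put
\begin{equation}
\Lambda_w(\beta)=\int dE\,\Omega(E)F(\beta w(E)),\qquad
R_w(\epsilon)=\sup_{\beta\geq0}\,[\beta\epsilon-\Lambda_w(\beta)],
\end{equation}
and $\epsilon_w=\int dE\,\Omega\max(w,0)$. The classical data which enter are
\begin{align}
c_\tau(E)&=\langle A\,(\rho\circ\Phi_{-\tau})\rangle_E
-\langle A\rangle_E\langle\rho\rangle_E,\\
v(E)&=\big[\langle A^2\rangle_E-\langle A\rangle_E^2\big]^{1/2}
\big[\langle\rho^2\rangle_E-\langle\rho\rangle_E^2\big]^{1/2}.
\end{align}
In the language of Ref.~\cite{wb1}, $\Omega c_\tau$ is the Fourier transform,
over the continuous spectrum, of the matrix element of the projector
$\Upsilon_{E,\lambda}$ between $A$ and $\rho$.

\emph{For a chaotic system which satisfies (S), one has generically}
\begin{equation}
R_v(\epsilon)\leq\liminf_{\hbar\rightarrow0}h^s\ln T_\epsilon
\leq\limsup_{\hbar\rightarrow0}h^s\ln T_\epsilon\leq R_w(\epsilon).
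\label{R3}
\end{equation}
\emph{The lower bound holds for all $\epsilon>0$. The upper bound holds for
$w=\pm c_\tau$, with any $\tau$, and $0<\epsilon<\epsilon_w$.} For the
survival probability $A=\rho$ we have $c_0=v$, and the bounds coincide:
\begin{equation}
\lim_{\hbar\rightarrow0}h^s\ln T_\epsilon=R_v(\epsilon),
\qquad 0<\epsilon<\epsilon_v .
\label{R3exact}
\end{equation}
If $w_{\max}=\max w>0$, then $\Lambda_w$ vanishes up to $\beta=1/w_{\max}$ and
is positive beyond, so $R_w(\epsilon)/\epsilon\rightarrow1/w_{\max}$ as
$\epsilon\rightarrow0$. This is the second line of Eq.~(\ref{head}). For a
general observable both sides of Eq.~(\ref{R3}) are of first order in
$\epsilon$, unless $c_\tau(E)$ vanishes identically.

The proof uses some properties of $F$ which are derived in Appendix B. There
is a continuous function $x(y)\geq0$, zero for $y\leq1$, with the following
meaning. Under the density $e^{x(y)\cos\phi}/2\pi I_0(x(y))$, let $\mu(y)$ be
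the mean of $e^{i\phi}$ and $S(y)$ the relative entropy with respect to the
uniform density. Then
\begin{equation}
F'(y)=\mu(y)^2,\qquad S(y)=yF'(y)-F(y),\qquad
\lim_{y\rightarrow\infty}\mu(y)=1 .
\label{Fprop}
\end{equation}

Consider first the lower bound in Eq.~(\ref{R3}). By the Cauchy-Schwarz
inequality,
\begin{equation}
\sum_{k\neq j}|M_{jk}|\leq v_j\equiv
\big[(\hat A^2)_{jj}-A_{jj}^2\big]^{1/2}
\big[(\hat\rho^2)_{jj}-\rho_{jj}^2\big]^{1/2}.
\end{equation}
The $v_j$ are bounded, and Eq.~(\ref{QE}), applied to $A$, $A^2$, $\rho$ and
$\rho^2$, gives $h^s\sum_j|v_j-v(E_j)|\rightarrow0$.

Fix $\beta\geq0$ and $0<\eta<1$, and write $\pm\beta X/h^s=z^\dagger Kz$. Let
$D$ be the diagonal matrix with entries $d_j=\beta v_j+\eta$. These dominate
the absolute row sums of $K$, so $W=D^{-1/2}KD^{-1/2}$ has norm at most 1. Let
$P$ project on the eigenvectors of $W$ with eigenvalue above $\eta$. By
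Eq.~(\ref{WM}) its rank $n$ satisfies $n\leq\eta^{-4}\Tr K^2=o(h^{-s})$. Since
$W\leq P+\eta$,
\begin{equation}
z^\dagger Kz\leq|PD^{1/2}z|^2+\eta\sum_jd_j .
\end{equation}
We linearize the first term by a Gaussian integral over the range of $P$, a
space of complex dimension $n$, and then average over the phases:
\begin{align}
\Ex_0\,e^{|PD^{1/2}z|^2}
&=\pi^{-n}\int_{{\rm ran}\,P}du\;e^{-|u|^2}
\prod_jI_0\big(2\sqrt{d_j}\,|u_j|\big)\nonumber\\
&\leq\eta^{-n}\exp\sum_jF\Big(\frac{d_j}{1-\eta}\Big).
\end{align}
In the second line we used Eq.~(\ref{F}) with $r=\sqrt{1-\eta}\,|u_j|$ and
integrated the remaining factor $e^{-\eta|u|^2}$. Letting $\hbar\rightarrow0$
and then $\eta\rightarrow0$ gives
\begin{equation}
\limsup_{\hbar\rightarrow0}h^s\ln\Ex_0e^{\pm\beta X/h^s}\leq\Lambda_v(\beta).
\end{equation}
Markov's inequality yields $R_-\geq R_v$. The function $R_v$ is a supremum of
continuous nondecreasing functions and so is continuous from the left.
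Equation (\ref{passage}) therefore gives the lower bound.

For the upper bound take $w=\pm c_\tau$ and $\epsilon<\epsilon_1<\epsilon_w$.
By Eq.~(\ref{Fprop}), $\Lambda_w'$ is continuous, vanishes at $\beta=0$ and
tends to $\epsilon_w$. Choose $\beta$ with $\Lambda_w'(\beta)=\epsilon_1$. Let
$\mathbb{Q}$ be the product measure under which
$z_j=e^{-iE_j\tau/\hbar}e^{i\phi_j}$, where $\phi_j$ has the density described
above with $y=\beta w(E_j)$. With $\mu_j=\mu(\beta w(E_j))$, the mean of $X$
is
\begin{equation}
h^s\sum_{j\neq k}\mu_j\mu_k\,\rho_{jk}e^{-i\tau\lambda_{jk}}A_{kj}
\rightarrow\int dE\,\Omega\,\mu(\beta w)^2c_\tau=\pm\epsilon_1 .
\end{equation}
Here the sum over all $j$ and $k$ is a trace, evaluated by (Q1) and (Q3) after
approximating $\mu(\beta w)$ uniformly by smooth functions. Its diagonal part
is evaluated by Eq.~(\ref{QE}). The mean of
$h^s\ln(d\mathbb{Q}/d\Prob_0)$ is $h^s\sum_jS(\beta w(E_j))$, which tends to
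$\beta\epsilon_1-\Lambda_w(\beta)\leq R_w(\epsilon_1)$.

Changing one phase changes either of these random variables by $O(h^s)$. By
McDiarmid's inequality both lie within $o(1)$ of their means on an event of
$\mathbb{Q}$-probability at least $1/2$. Integrating $d\Prob_0/d\mathbb{Q}$
over that event gives
\begin{equation}
\Prob_0(|X|>\epsilon)\geq\tfrac12\exp\{-h^{-s}[R_w(\epsilon_1)+o(1)]\}.
\end{equation}
On $(0,\epsilon_w)$ the function $R_w$ is finite and convex, hence continuous.
Thus $R_+\leq R_w$ there, and Eq.~(\ref{passage}) completes the proof of
Eq.~(\ref{R3}).

\section{Correspondence for a Given Classical Hamiltonian}
\label{fixed}

So far the classical motion was that of $f(H)$. We now compare with the motion
generated by $H$ itself.

\subsection{Integrable Systems}

Some condition on $H$ is needed, since the free rotor, with
$E_n=\hbar^2n^2/2$, revives exactly at $t=4\pi/\hbar$. The following result
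uses no random function and excludes no values of $\hbar$. \emph{Take
$f(E)=E$. Suppose that $U$ is connected, that $H(\bI)$ is real analytic, and
that none of the functions $\bk\cdot\bom(\bI)$, $\bk\neq0$, is a polynomial.
Then for every positive integer $K$}
\begin{equation}
\sup_{0\leq t\leq\hbar^{-K}}|C_q(t)-C_c(t)|\rightarrow0 .
\label{R4}
\end{equation}
The quartic oscillator, for which $H\propto I^{4/3}$, is an example.

By Eqs.~(\ref{bs}) and (\ref{MJ}) it suffices to compare, for each
$\bk\neq0$,
\begin{equation}
\hbar^s\sum_\bn J_\bk(\bI_\bn)e^{-it\lambda_\bk(\bI_\bn)}
\qquad\text{and}\qquad
\int d\bI\,J_\bk(\bI)e^{-it\bk\cdot\bom(\bI)},
\end{equation}
where
$\lambda_\bk(\bI)=[{\cal H}(\bI+\hbar\bk)-{\cal H}(\bI)]/\hbar
=\bk\cdot\bom+O(\hbar)$ in $C^\infty$. For $t\leq\hbar^{-1/2}$ they differ by
$O(\hbar^{1/2})$. For larger $t$ the integral tends to zero by the
Riemann-Lebesgue lemma, and we must show that the sum does too.

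Since $\bk\cdot\bom$ is not a polynomial, there is a coordinate $I_i$ for
which none of the derivatives $\partial_i^r(\bk\cdot\bom)$, $r\leq K+1$,
vanishes identically. By analyticity their zeros form a null set. Up to an
arbitrarily small error we may therefore replace $J_\bk$ by a step function on
finitely many closed boxes which avoid these zeros. Along a lattice line in
direction $i$, inside one box, the sum has $L\asymp1/\hbar$ terms and the
$r$th derivative of its phase is of exact order $\Theta=t\hbar^r$. For
$r\geq2$, van der Corput's estimate \cite{titch} bounds such a sum by
\begin{equation}
CL\big[\Theta^{1/(2^r-2)}+L^{-4/2^r}\Theta^{-1/(2^r-2)}\big].
\end{equation}
This is $o(L)$ when $\hbar^{3/2}\leq\Theta\leq\hbar^{1/2}$. For
$r=2,\dots,K+1$ these ranges cover $\hbar^{-1/2}\leq t\leq\hbar^{-K}$, which
proves Eq.~(\ref{R4}).

For these systems the generic term may be made smaller than any given power of
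$\hbar$. Take $f(E)=E+\hbar^Kg(E)$. Equation (\ref{bs}) holds for $f(\hat H)$
with the same classical $H$, so Eq.~(\ref{R4}) supplies Eq.~(\ref{match}) with
$t_0=\hbar^{-3K}$. The remaining arguments require of $\gamma$ only that
$\gamma^2t_0\rightarrow\infty$ and that $\gamma$ exceed some power of $\hbar$.
Hence Eq.~(\ref{R1}), and under (S) Eq.~(\ref{R2}), hold generically for
$\hat H+\hbar^Kg(\hat H)$, with $C_c$ generated by $H$.

\subsection{Chaotic Systems}

Suppose that $\Phi_t$ is mixing on almost every shell, and take
$f(E)=E+\gamma g(E)$ with $\gamma=[\ln(1/\hbar)]^{-1/8}$. Then $f(\hat H)$ has
the same eigenstates and the same classical limit as $\hat H$, and
$\gamma^2t_0\rightarrow\infty$ for the original choice of $t_0$. The classical
expectation value for $f(H)$ is
\begin{equation}
C_\infty+\int dE\,\Omega(E)\,c_{f'(E)t}(E).
\end{equation}
For almost every $E$ the function $c_t(E)$ is continuous in $t$ and vanishes
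at infinity, while $f'\rightarrow1$ uniformly. By dominated convergence this
expression tends, uniformly in $t$, to the expectation value for $H$, and the
latter tends to $C_\infty$ at long times. Equation (\ref{match}) therefore
holds with $C_c$ generated by $H$. So do Eq.~(\ref{R1}) and, under (S),
Eqs.~(\ref{R3}) and (\ref{R3exact}).

\section{Summary}

We have extended the Liouville correspondence of Ref.~\cite{wb1} from fixed
times to the break time. After a generic smooth change of the speed on each
energy shell, integrable and ergodic systems follow classical Liouville
dynamics at all times up to $\exp(c_0\epsilon^2/\hbar)$. Under the spacing
condition (S) the break time is exponential in $h^{-s}$. Its exponent is given
by a lattice XY model for integrable systems and, in the case of the survival
probability, by a mean field XY model for chaotic systems. At sufficiently
small tolerance a chaotic system remains classical exponentially longer than
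an integrable one with $\Sigma>0$ and the same number of degrees of freedom.

Several questions are left open. The results concern smooth densities and not
individual wave packets. The exponential laws are generic, and we have not
proven them for a specified operator such as the unmodified Laplacian of a
hyperbolic surface, or for every value of $\hbar$. For a general observable in
a chaotic system we have only the two bounds of Eq.~(\ref{R3}).

\section*{Appendix A}

This appendix proves Eq.~(\ref{passage}). Delete the states allowed by (S). By
Eq.~(\ref{row}) this changes $X$ by $o(1)$ uniformly, which is harmless
because $\epsilon'$ and $\epsilon''$ may be moved toward $\epsilon$.

Take the least $l$ with $6\cdot2^{-l}<\exp(-\hbar^{-\kappa})$. The support of
a term of order $l$ in Eq.~(\ref{g}) then contains at most one remaining
level. For each $j$ choose $i_j$ with $2^lE_j-i_j\in[1,2]$, and condition on
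all variables other than the $\xi_{l,i_j}$. The numbers $f(E_j)$ become
independent Gaussians with standard deviations at least $\gamma/l!$. Fix
$\kappa<\kappa'<1$ and put $t_1=\exp(\hbar^{-\kappa'})$. Because
$\ln l!=O(\hbar^{-\kappa}\ln\hbar^{-1})$, each phase $tf(E_j)/\hbar$ has
variance at least $t_1$ when $t\geq t_1$ and $\hbar$ is small. For every
integer vector $u$ it follows that
\begin{equation}
\Big|\Ex\prod_jz_j(t)^{u_j}\Big|\leq e^{-t_1|u|^2/2},\qquad t\geq t_1 .
\label{fourier}
\end{equation}
The estimates below are uniform in the conditioned variables, and so hold
unconditionally as well.

Consider the lower bound. By Eq.~(\ref{R1}), generically $T_\epsilon>t_1$ for
small $\hbar$. By Eq.~(\ref{fourier}) the density of each $z_j(t)$,
$t\geq t_1$, is at most $1+3e^{-t_1/2}$ times the uniform density. The joint
law is thus at most $2\Prob_0$. Let $r<R_-(\epsilon')$, and cover the interval
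$[t_1,\exp(rh^{-s})]$ by a grid of spacing $\hbar$. The probability that
$|X|>\epsilon'$ somewhere on the grid is at most
\begin{equation}
2\hbar^{-1}\exp(rh^{-s})\,\Prob_0(|X|>\epsilon'),
\end{equation}
which is exponentially small in $h^{-s}$. Equations (\ref{lip}) and
(\ref{match}) then show that generically $\liminf h^s\ln T_\epsilon\geq r$.

For the upper bound let $r>R_+(\epsilon'')$ be finite, and take
$\epsilon<\epsilon_1<\epsilon''$. We first replace the event $|X|>\epsilon''$
by a trigonometric polynomial. Choose a constant $B>\epsilon''$ with
$|X|\leq B$, and put $d=\lceil h^{-2s}\rceil$. Let $G(z)$ be the probability
that $d$ independent trials, each succeeding with probability $X(z)^2/B^2$,
produce more than $d(\epsilon_1^2+\epsilon''^2)/2B^2$ successes. Then
$0\leq G\leq1$, and Hoeffding's inequality gives, for small $\hbar$,
\begin{equation}
G\leq e^{-cd}\ \text{ if }|X|\leq\epsilon_1,\qquad
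G\geq\tfrac12\ \text{ if }|X|>\epsilon''.
\label{G}
\end{equation}
Since $G$ is a polynomial of degree $2d$ in $X$, it has the form
$\sum_uG_u\prod_jz_j^{u_j}$ with $|u_j|\leq2d$ and $|G_u|\leq1$. Its constant
term obeys $G_0\geq\frac12\Prob_0(|X|>\epsilon'')$.

Let $Y$ be the average of $G(z(pt_1))$ over the primes $p$ with
$2d<p\leq\exp(rh^{-s})$. By Chebyshev's estimate their number is
$n_*=\exp[(r+o(1))h^{-s}]$, so $n_*G_0$ is exponentially large in $h^{-s}$.
Now $z_j(pt_1)=z_j(t_1)^p$. For distinct primes above $2d$ the relation
$pu+p'u'=0$ forces $u=u'=0$, because $p$ would have to divide every $u'_j$.
With $\zeta=(4d+1)^{2N}e^{-t_1/2}$, Eq.~(\ref{fourier}) therefore gives
\begin{equation}
|\Ex\,G(z(pt_1))-G_0|\leq\zeta,\qquad
|\Ex\,G(z(pt_1))G(z(p't_1))-G_0^2|\leq\zeta\quad(p\neq p').
\end{equation}
Using $G^2\leq G$ for the terms $p=p'$, we obtain
$\Ex(Y-G_0)^2\leq G_0/n_*+3\zeta$, and hence
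\begin{equation}
\Prob(Y<G_0/2)\leq\frac4{n_*G_0}+\frac{12\zeta}{G_0^2}.
\end{equation}
This is exponentially small, since $t_1$ exceeds every power of $1/\hbar$.
Generically, then, some prime has $G(z(pt_1))\geq G_0/2>e^{-cd}$. By
Eq.~(\ref{G}), $|X(z(pt_1))|>\epsilon_1$. Equation (\ref{match}) now gives
$T_\epsilon\leq t_1\exp(rh^{-s})$. As $h^s\ln t_1\rightarrow0$, the proof is
complete.

\section*{Appendix B}

We first expand the lattice pressure. Let
$Z(\beta)=\Ex_0\exp(\beta\sum_{j\neq k}K_{jk}z_jz_k^*)$ for $L^s$ spins, where
$K$ is Hermitian and its absolute row sums are at most $b$. In the associated
Gibbs measure, condition on all spins except $z_j$ and $z_k$. Their density is
proportional to
\begin{equation}
\exp\big[2\beta\,{\rm Re}(K_{jk}z_jz_k^*+uz_j+u'z_k)\big],
\qquad|u|,|u'|\leq b .
\end{equation}
Expansion to first order shows that, for $|\beta|b\leq1$, the mean of
$z_jz_k^*$ is $\beta K_{jk}^*+O(\beta^2b^2)$ whatever the other spins may be.
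Multiplying by $K_{jk}$ and summing gives
\begin{equation}
\frac{d\ln Z}{d\beta}=\beta\sum_{j\neq k}|K_{jk}|^2+O(\beta^2b^3L^s).
\end{equation}
Integrate in $\beta$, divide by $L^s$ and let $L\rightarrow\infty$. The result
is $\cP(\beta J)=\frac12\beta^2\sum_{\bk\neq0}|J_\bk|^2+O(|\beta|^3)$,
uniformly in $\bI$. Integration over $\bI$ gives the expansion of $\Lambda$
used in Section \ref{int2}.

We turn to $F$. One has $I_0(x)=\prod_n(1+x^2/j_n^2)$, where the $j_n$ are the
positive zeros of the ordinary Bessel function of order zero and
$\sum_nj_n^{-2}=1/4$. For $y>0$ the bracket in Eq.~(\ref{F}) is therefore a
strictly concave function of $r^2$. It has slope $y-1$ at the origin and tends
to $-\infty$. Its maximizer $r(y)$ is unique, is continuous in $y$, and
vanishes exactly when $y\leq1$.

Put $x=2r\sqrt y$, with $x=0$ for $y\leq0$. The mean of $e^{i\phi}$ is
$\mu=I_0'(x)/I_0(x)$, and stationarity in $r$ gives $r=\mu\sqrt y$. Thus
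\begin{equation}
x=2y\mu,\qquad F=\ln I_0(x)-y\mu^2 .
\end{equation}
Differentiating Eq.~(\ref{F}) at its unique maximizer gives
$F'=\mu r/\sqrt y=\mu^2$. The relative entropy is
$S=x\mu-\ln I_0(x)=yF'-F$. Finally, for $y>1$ we have $\mu/x=1/2y$, which
forces $x\rightarrow\infty$, and hence $\mu\rightarrow1$, as
$y\rightarrow\infty$. This establishes Eq.~(\ref{Fprop}).

\end{document}
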